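\documentclass[12pt,fleqn]{article}
\usepackage{latexsym,amsmath,amssymb,amsfonts}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{observations}[definition]{Observations}
\newenvironment{prf}[1]{\trivlist\item[\hskip\labelsep{\it #1.\hspace*{.3em}}]}{~\hspace{\fill}~$\Box$\endtrivlist}
\newenvironment{proof}{\begin{prf}{Proof}}{\end{prf}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title{Invariant subvarieties for B\"acklund transformations in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
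Shifting the local exponents by integers defines B\"acklund transformations between moduli spaces of logarithmic connections on $\PP^1$. For every rank and every choice of at least three singular points, we show that these transformations have no proper irreducible invariant subvariety over the generic exponents. Thus every meromorphic solution of the corresponding discrete Painlev\'e system has maximal transcendence degree. A further consequence is that the Fuchsian systems with a given irreducible monodromy and one very general apparent singularity are Zariski dense in the space of all Fuchsian systems with these poles. The proof combines the Riemann--Hilbert correspondence with reduction modulo $p$.
\end{abstract}

\section*{Introduction}
In the treatment of ${\rm PIV}$ by Van~der~Put and Top \cite{vdP-T} (see also \cite{vdP-Sa}), a differential module over $\C(z)$ becomes a connection on $\PP^1$ after a choice of lattices at its singular points. Other choices of lattices shift the parameters and give B\"acklund transformations. The Riccati solutions correspond to subvarieties of the moduli space which are present only for special parameters. One would like to know, in any rank, whether a special subvariety can be present for {\it all} parameters, compatibly with the B\"acklund transformations.

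We answer this for connections of rank $n$ with $k\geq 3$ regular singular points. Here the shifts are the Schlesinger transformations of \cite{JM}. They form a system of nonlinear difference equations of order $2g=(n-1)((k-2)n-2)$. For $g=1$ one finds the difference Painlev\'e equations with symmetry $D_4^{(1)}$ and $E_6^{(1)}$ (see \cite{AB,Bo,DST}). Theorem 1.1 states that this system has no proper irreducible invariant subvariety, of any codimension. The positions of the poles are arbitrary. It follows that {\it every} meromorphic solution has transcendence degree $2g$ (Corollary 6.1). Plemelj showed that any monodromy is realized by a Fuchsian system if one apparent singularity is allowed (see \cite{An-Bo}). By Theorem 6.2 these realizations are Zariski dense, for irreducible monodromy and a very general apparent singularity.

The closest earlier results that we know concern equations of order two. They are the determination of the invariant curves of the Painlev\'e equations \cite{UW,Wa} and transcendence theorems for discrete Painlev\'e equations such as \cite{Ni}. These use the explicit equations, which we do not need.

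We reduce an invariant subvariety $Z$ modulo a large prime $p$. The $p$-curvature \cite{Ka,vdP} attaches a spectral curve to every point. Shifts by multiples of $p$ are translations by points of its Jacobian. This geometry is familiar from \cite{BB,Ko,LP}. The Riemann--Hilbert correspondence shows that the fibres of $Z$ are Stein, and this forces the spectral curves to move in a large family (Section 3). In Sections 4 and 5 the family is identified with a Severi variety, and the reducible locus shows that it consists of all spectral curves. Section 2 controls the family at infinity.

Irregular singularities, and in particular ${\rm PIV}$ itself, are not treated. We also do not prove density without the apparent singularity; see Observations 6.3.

\section{The moduli space $\M(\theta)$ and its B\"acklund transformations}
Fix $n\geq 2$, $k\geq 3$ and distinct points $z_1,\dots ,z_k\in \C$. Put $P=\prod (z-z_i)$ and $g=\frac{1}{2}(n-1)((k-2)n-2)$. The {\it parameter space} and the {\it lattice of shifts} are
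\[H=\{(\theta_{ia})_{1\leq i\leq k,\ 1\leq a\leq n}\in \C^{kn}\ |\ \textstyle\sum \theta_{ia}=0\},\qquad L=H\cap \Z^{kn}.\]
A {\it connection} is a triple $(E,\nabla ,\theta)$. Here $E$ is a bundle of rank $n$ and degree $0$ on $\PP^1$, $\nabla :E\rightarrow \Omega (\sum [z_i])\otimes E$, and $\theta_{i1},\dots ,\theta_{in}$ are the eigenvalues of the residue at $z_i$. Its generic fibre $M$ is a differential module for $\delta =\nabla_{P\frac{d}{dz}}$. The exponents of a subconnection add up to minus its degree. Hence, in any characteristic, a connection is irreducible if $\theta$ is generic in $H$ or generic in a hyperplane $\theta_{1a}-\theta_{1b}=N$.

Let $\X$ denote the stack of the semistable connections, i.e., those without a subconnection of positive degree. It is of finite type. The stable connections have a quasi-projective moduli space $\M\rightarrow H$ (see \cite{Nit}), with fibres $\M(\theta)$. For $\theta$ outside a locally finite union of hyperplanes, $\M(\theta)$ is smooth of dimension $2g$ and the Riemann--Hilbert map
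\[RH:\M(\theta)\rightarrow \mathcal{R}(e^{2\pi i\theta})\]
is an analytic isomorphism onto the affine monodromy space \cite{In}. For very general $\theta$ this space is connected \cite{HLR}.

Suppose that $\theta_{ia}$ is a simple eigenvalue. Replacing $E$ by the kernel of the map to the corresponding quotient of $E|_{z_i}$ raises $\theta_{ia}$ by $1$ and does not change $M$. Composing these operations and their inverses gives, for $l\in L$, the {\it B\"acklund transformation} $T_l$, which changes $\theta$ into $\theta+l$. There is a constant $c(l)$ such that $T_l$ is defined and invertible, in families and in any characteristic, as long as no $\theta_{ia}-\theta_{ib}$ with $a\neq b$ equals an integer of absolute value $\leq c(l)$.

\begin{theorem} Let $L'\subset L$ be a subgroup of finite index with the property
\[(*)\qquad \mbox{for all }a\neq b\mbox{ there is an }l\in L'\mbox{ with }l_{1a}-l_{1b}=1\]
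(for instance $L'=L$). Let $Z\subset \M$ be an irreducible closed subvariety which dominates $H$ and whose generic point is fixed by all $T_l$ with $l\in L'$. Then $Z$ contains the generic fibre of $\M\rightarrow H$.
\end{theorem}

Let $d$ be the dimension of the generic fibre of $Z\rightarrow H$. We have to show that $d=2g$, and may suppose $g>0$. This is done in Sections 2--5. We write $\mathcal{Z}$ for the {\it normalization of the closure of $Z$ in $\X$}.

\begin{lemma} Let $K$ be a finite extension of $\C(t_1,\dots ,t_m)$. If the translations by a subgroup of finite index of $\Z^m$ extend to automorphisms of $K$, then $K=\C(t_1,\dots ,t_m)$.
\end{lemma}
\begin{proof} The branch locus in $\mathbb{A}^m$ is a proper closed subset, stable under a Zariski dense group of translations. So it is empty. Further $\mathbb{A}^m$ is simply connected. \end{proof}

\noindent {\it Invariant lattices over a valuation ring}. Let $O$ be a discrete valuation ring containing the ground field (of any characteristic), with maximal ideal $\mathfrak{m}$ and field of fractions $K$. Let $O_z$ be the localization of $O[z]$ at $\mathfrak{m}O[z]$ and let $0\neq \lambda \in O$. A connection over $K$ is called {\it $\lambda$-integral} if $M$ has an $O_z$-lattice which is invariant under $\lambda \delta$. Part (2) of the next lemma is a version of the calculation of spectral norms in \cite{CD}.

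\begin{lemma} {\rm (1)} For a $\lambda$-integral connection, $(E,\lambda \nabla)$ extends to $\PP^1_O$.\\
{\rm (2)} Let $\lambda \in \mathfrak{m}$ and let $\delta^n+a_1\delta^{n-1}+\dots +a_n$ annihilate a cyclic vector of $M$. The connection is $\lambda$-integral if and only if all $\lambda^ja_j\in O_z$. In this case the linear map $\lambda\delta$ on $\Lambda/\lambda \Lambda$ has characteristic polynomial $y^n+\sum \lambda^ja_jy^{n-j}\bmod \lambda$, for every invariant lattice $\Lambda$. Further $\lambda\theta_{ia}\in O$, and $\lambda^ja_j\bmod \lambda$ is a polynomial in $z$ of degree $\leq j(k-2)$.
\end{lemma}
\begin{proof} (1) The bundle $E$ and the lattice define a reflexive, hence locally free, sheaf on the regular surface $\PP^1_O$. The operator $\lambda \nabla$ extends in codimension one and therefore everywhere.

(2) Let $m$ be the cyclic vector. If an invariant lattice exists, then $\Lambda_0=\sum_{j\geq 0} O_z(\lambda\delta)^jm$ is finitely generated. The map $\lambda\delta$ on $\Lambda_0/\mathfrak{m}\Lambda_0$ is linear and cyclic. So the first $n$ generators form a basis and $\lambda^ja_j\in O_z$. The converse is clear. Two lattices have bases which differ by powers of a uniformizer of $O$. These powers are constants for $\frac{d}{dz}$, so the two matrices of $\lambda\delta$ have the same characteristic polynomial. The last statement follows from (1). \end{proof}

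\section{The limit of $Z$ at infinity}
Let $\B_0$ be the affine space of the polynomials $F=y^n+b_1y^{n-1}+\dots +b_n$ with $b_j\in \C[z]$ of degree $\leq j(k-2)$. The equation $F=0$ defines a complete curve, the {\it spectral curve}, in the total space of $O(k-2)$. Let $\B$ be the space of the pairs $(F,\vartheta)$ with
\[F(z_i,y)=\prod_a(y-P'(z_i)\vartheta_{ia})\ \mbox{ for }i=1,\dots ,k.\]
It is finite over $\B_0$. The residue theorem for $b_1dz/P$ gives $\vartheta\in H$. The same argument, applied to a factor of $F$, shows that {\it the spectral curve is integral if $\vartheta$ is generic}. The group $\mathbb{G}_m$ acts on $\B$, with weight $j$ on $b_j$ and weight $1$ on $\vartheta$. A {\it wall} is a subset $\vartheta_{1a}=\vartheta_{1b}$ of $\B$, where $a\neq b$.

There is a universal connection over $\C(Z)$, since the choice of an eigenvector of a residue removes the scalar automorphisms. Choose a cyclic vector and write $a_j=N_j/N_0$ with $N_0,\dots ,N_n\in \C(Z)[z]$. Let $Z^\circ\subset Z$ be a smooth open subset on which their coefficients are regular and $N_0\neq 0$. Put $\lambda=\mu^e$. The coefficients of the polynomials below and the exponents define a map
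\[Z^\circ\times \mathbb{G}_m\rightarrow \PP^r\times (\PP^1)^{kn},\quad (x,\mu)\mapsto ([N_0:\lambda N_1:\dots :\lambda^nN_n],\ \lambda\theta).\]
Let $Y$ be the normalization of the closure of its graph in $\overline{Z^\circ}\times \mathbb{A}^1\times \PP^r\times (\PP^1)^{kn}$, where $\overline{Z^\circ}$ is a projective completion. We choose $e$ such that the divisor $\mu=0$ of $Y$ is reduced. Let $Y_0$ be the open part of this divisor given by $N_0\neq 0$.

By Lemma 1.3, a $K$-point of $Z^\circ\times \mathbb{G}_m$ with $\mu\in \mathfrak{m}$ specializes into $Y_0$ precisely when it is $\lambda$-integral. In particular $\lambda\theta$ is regular near $Y_0$. Near a point of $Y_0$, choose $j(k-2)+1$ values of $z$ where $N_0$ is invertible, and let $b_j$ be the polynomial interpolating $\lambda^ja_j$ at these values. The congruence $\lambda^jN_j\equiv b_jN_0\bmod \lambda$ holds at the generic points of $Y_0$ by Lemma 1.3, and then near $Y_0$ by normality. So $b_j\bmod \lambda$ is independent of the choices.

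Thus $(b_1,\dots ,b_n,\lambda\theta)$ turns {\it every coordinate of $\B$ into a section of $\mathcal{O}_Y/\lambda$ along $Y_0$}. Reduction modulo $\mu$ gives a morphism $\chi_0:Y_0\rightarrow \B$. It is proper, because the equations $\lambda^jN_j=b_jN_0$ in $\PP^r$ have no solution with $N_0=0$. Put $W=\chi_0(Y_0)$.

The next proof is an algebraic form of the idea that the spectral curve is an adiabatic invariant (compare \cite{Ta}).

\begin{proposition} No irreducible component of $W$ lies in a wall. \end{proposition}
\begin{proof} Suppose that $\vartheta_{1a}=\vartheta_{1b}$ on a component $W_1$. Take a general point $w\in W_1$ and a small ball $U\subset W_1$ around it. Some coordinates $x_1,\dots ,x_m$ of $\B$ are local coordinates on $U$. By Stein factorization, $\chi_0^{-1}(U)$ has finitely many connected components $U_1,\dots ,U_s$, and every holomorphic function on $U_j$ comes from $U$.

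Every section of $\mathcal{O}_Y/\lambda$ on $U_j$ has the form $\sum_{i<e}\phi_i(x_1,\dots ,x_m)\mu^i$. Indeed, one subtracts $\phi_0(x_1,\dots ,x_m)$, divides by $\mu$ and repeats. The function $\lambda(\theta_{1a}-\theta_{1b})$ vanishes on the $U_j$. So $u=\mu^{e-1}(\theta_{1a}-\theta_{1b})$ is regular there and
\[u\equiv \Phi_j(x_1,\dots ,x_m,\mu)\bmod \lambda\ \mbox{ on }U_j,\mbox{ for certain }\Phi_1,\dots ,\Phi_s.\]
Choose a $\C[[\mu]]$-point $\eta$ of $Y$ through a smooth point of $Y_0$ above $w$, such that its $\C((\mu))$-point maps to the generic point of $Z$. For $l\in L'$, the points $\eta$ and $T_l\eta$ have the same differential module. By Lemma 1.3, $T_l\eta$ specializes into $Y_0$, and the coordinates of $\B$ have the same values modulo $\lambda$ at $\eta$ and at $T_l\eta$. Hence $u(T_l\eta)\bmod \mu^e$ takes at most $s$ values. This contradicts $u(T_l\eta)=u(\eta)+(l_{1a}-l_{1b})\mu^{e-1}$. \end{proof}

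\section{Reduction modulo $p$}
The above data are defined over a regular, finitely generated subring $R$ of $\C$. We reduce them at a closed point of ${\rm Spec}(R)$, of characteristic $p$, and extend the residue field to its algebraic closure $\F$. This is indicated by an index $p$. {\it The closed point is taken in a dense open subset, which is shrunk finitely many times in the course of the proof}. In particular $p$ is large, and $\mathcal{Z}_p$ is normal, irreducible and invariant under $L'$.

The {\it $p$-curvature} $\psi=P^p(\nabla_{\frac{d}{dz}})^p$ is a linear map which commutes with $\nabla$. Its characteristic polynomial has the form $F(\zeta,y)$ with $\zeta=z^p$, and its eigenvalues at $z_i$ are $P'(z_i)^p(\theta_{ia}^p-\theta_{ia})$. Let $\B'$ be the space $\B$ over $\F$ for the variable $\zeta$ and the points $\zeta_i=z_i^p$. Then $(F,\vartheta)$ with $\vartheta_{ia}=\theta_{ia}^p-\theta_{ia}$ defines a morphism $\chi:\X_p\rightarrow \B'$, and $\chi\circ T_l=\chi$.

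If $\lambda^p\psi$ has an integral characteristic polynomial, then {\it the connection is $\lambda$-integral}. Indeed, $(\lambda\nabla_{\frac{d}{dz}})^p$ is then linear and integral over $O_z$, so any lattice generates an invariant lattice.

Let $V\subset \B'$ be the closure of $\chi(\mathcal{Z}_p)$ and let $\widetilde{V}$ be its normalization. Then $\chi$ lifts to $\mathcal{Z}_p\rightarrow \widetilde{V}$. Put
\[v=\dim V-\dim H,\qquad f=d-v.\]
The spectral curve $C^\flat$ at the geometric generic point of $V$ is integral and unramified above the $\zeta_i$. Let $C$ be its normalization, $\gamma$ the genus of $C$, and $J$ the Jacobian of $C$. The point above $\zeta_i$ belonging to $\vartheta_{ia}$ is called $Q_{ia}$. Let $J_0\subset J$ be the identity component of the closure of the group generated by the $Q_{ia}-Q_{jb}$.

\subsection{The fibres of $\chi$}
\begin{proposition} $\dim J_0\leq f\leq v$. \end{proposition}
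\begin{proof} Let $Z_{p,\theta}$ be the geometric generic fibre of $Z_p\rightarrow H_p$. Let $G$ be the geometric generic fibre of $\chi$ on $Z_{p,\theta}$; it has dimension $f$. By Lemma 1.3 with $\lambda=1$, a $K$-point of $G$ extends to a connection over $O$. Its special fibre is irreducible because $\theta$ is generic. So $G$ is complete. The $f$-th power of an ample class is nonzero on $G$, and thus $H^{2f}(Z_{p,\theta},\mathbb{Q}_\ell)\neq 0$. Here $\ell$ is a fixed prime, invertible in $R$.

For very general $\theta\in H$, the map $RH$ identifies the complex variety $Z_\theta$ with a closed analytic subset of an affine variety. So $Z_\theta$ is Stein and $H^i(Z_\theta,\Z/\ell)=0$ for $i>d$, by \cite{Ham}. Generic base change \cite{De} gives the same vanishing for $Z_{p,\theta}$. Hence $2f\leq d$, which means $f\leq v$.

By means of $\psi$, a connection $E\in G$ is a sheaf of rank $p$ on $C^\flat$, and $\nabla$ is linear over the structure sheaf of $C^\flat$. So ${\rm Pic}^0(C^\flat)$ acts by tensor product on the connections with this $\theta$ and this spectral curve. If $E\otimes \mathcal{L}\cong E$, then taking determinants on $C$ shows that the image of $\mathcal{L}$ in $J$ is killed by $p$.

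Formally at $z_i$, the connection $E$ is the sum of the eigenlines of $\psi$, and $T_l^p$ multiplies the line of $Q_{ia}$ by $(\zeta-\zeta_i)^{l_{ia}}$. Therefore $T_l^pE=E\otimes O(-\sum l_{ia}Q_{ia})$. The closure of the group of these line bundles, for $l\in L'$, preserves $G$. Its image in $J$ contains $J_0$ and its stabilizers have finite image in $J$. Thus $f\geq \dim J_0$. \end{proof}

\subsection{The intersection of $V$ with the walls}
\begin{proposition} Let $O$ be the local ring of $\widetilde{V}$ at a prime divisor lying above a wall. Then one of the following holds.\\
{\rm (1)} The spectral curve over the residue field of $O$ is smooth at its points above $\zeta_1$.\\
{\rm (2)} $F$ is a product of linear factors over $O[[\zeta-\zeta_1]]$.
\end{proposition}
\begin{proof} Suppose $z_1=0$. Let the wall be $\vartheta_{1a}=\vartheta_{1b}$ and put $t=\theta_{1a}-\theta_{1b}$. By $(*)$ there is an $l\in L'$ such that $T=T_l$ raises $t$ by $1$.

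Lemma 1.2 shows that $\C(t)$ is algebraically closed in $\C(Z)$. So there is an $N>c(l)$ with the following property. For all integers $j$ with $|j|\geq N$, the fibre $\mathcal{Z}(j)=\{t=j\}$ of $\mathcal{Z}$ is irreducible, is generically reduced and dominates the hyperplane $t=j$ of $H$. The same holds for the reductions of $\mathcal{Z}(N)$ and $\mathcal{Z}(-N)$, and we take $p>2N$. Let $\xi$ be the generic point of $\mathcal{Z}(N)_p$.

\smallskip
\noindent {\it The divisor has generic point $\chi(\xi)$}. Take a discrete valuation ring of the function field of $Z_p$ which dominates $O$. The exponents are integral for it, and $t$ specializes into $\F_p$. After applying a power of $T$ we may suppose that $t$ specializes to $N$. By Lemma 1.3 the connection extends over the valuation ring. By Langton's theorem for connections \cite{La}, the extension can be chosen semistable. Its special fibre is a point of $\mathcal{Z}(N)_p$ which maps to the generic point of the divisor. The claim follows, since $\mathcal{Z}(N)_p$ is irreducible and maps into the wall.

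\smallskip
Call $j$ (with $|j|\geq N$) {\it logarithmic} if the formal solutions at $z=0$ of the generic point of $\mathcal{Z}(j)$, in characteristic zero, contain a logarithm. This is the nonvanishing of one coefficient and so it is an open condition on $\mathcal{Z}(j)$. Apply $T^{j'-j}$ to the valuation defined by $\mathcal{Z}(j)$ and keep the same $O_z$-lattice. This produces a point of $\mathcal{Z}(j')$ having the same differential module as the generic point of $\mathcal{Z}(j)$. Hence {\it either all $j$ are logarithmic or none is}.

\smallskip
\noindent {\it All $j$ are logarithmic}. At $\xi$ one can remove all nonresonant terms by a formal base change. The operator $\nabla_{z\frac{d}{dz}}$ becomes a sum of $n-2$ blocks of rank one and the block
\[z\frac{d}{dz}+\begin{pmatrix}\theta_{1a}+\zeta\,(*) & z^{p-N}\beta \\ z^N\alpha & \theta_{1b}+\zeta\,(*)\end{pmatrix},\]
where $\alpha,\beta$ and the $*$ are power series in $\zeta=z^p$. Now $\alpha(0)$ is the reduction of the coefficient which makes $N$ logarithmic. So $\alpha(0)\neq 0$.

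The map $T$ is a local isomorphism along each of the hyperplanes $t=N,N+1,\dots ,p-N$, for generic exponents. So $T^{p-2N}$ sends $\xi$ to the generic point of $\mathcal{Z}(-N)_p$. It changes the two off-diagonal entries into $z^N\beta$ and $z^{p-N}\alpha$. Since $-N$ is logarithmic, $\beta(0)\neq 0$.

Multiply the first basis vector of the displayed block by $z^{-N}$. The block becomes $z\frac{d}{dz}+A(\zeta)$. The diagonal entries of $A$ are $\equiv\theta_{1b}\bmod \zeta$ and its other entries are $\alpha$ and $\zeta\beta$. Up to a unit in $\F[[\zeta]]$, the $p$-curvature of the block is $A^p-A$. Its eigenvalues are $\vartheta_{1b}\pm (\alpha(0)\beta(0)\zeta)^{1/2}+\cdots$. The other $\vartheta_{1c}$ are simple roots. This proves (1).

\smallskip
\noindent {\it No $j$ is logarithmic}. Let $O'$ be the local ring at $\xi$ of a smooth atlas of the model of $\mathcal{Z}$ {\it over $R$}. It is regular. For $j\equiv N\bmod p$ and $|j|\geq N$, the element $t-j$ of $O'$ is prime and defines $\mathcal{Z}(j)$.

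Over $O'[[z]]$ the connection is again a sum of blocks of rank one and a block of rank two. The latter has a basis $e_a,e_b$ for which the residue is diagonal. An invariant line spanned by $e_a+\sum_{j\geq 1}w_jz^je_b$ is given by a recurrence $(j-t)w_j=r_j$, with $r_j$ a polynomial over $O'$ in $w_1,\dots ,w_{j-1}$. If $j\not\equiv N\bmod p$, then $j-t$ is a unit. Otherwise $r_j$ vanishes on $\mathcal{Z}(j)$, because $j$ is not logarithmic. By induction all $w_j$ lie in $O'$. The same argument, with $j+t$ and $\mathcal{Z}(-j)$, gives an invariant line through $e_b$.

Thus the connection is diagonal over $O'[[z]]$, and so is its reduction. The coefficients of the roots of $F$, as power series in $\zeta$, are therefore regular at $\xi$. They are rational functions on $V$ by Hensel's lemma. So they lie in $O$. \end{proof}

The {\it cone at infinity} $V_\infty$ is the fibre above $s=0$ of the closure of $\{(s\cdot x,s)\,|\,x\in V,\ s\neq 0\}$ in $\B'\times \mathbb{A}^1$.

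\begin{proposition} No irreducible component of $V_\infty$ lies in a wall. \end{proposition}
\begin{proof} Consider a $K$-point $x$ of $Z^\circ_p$ and $\lambda=\mu^e$ with $0\neq\mu\in \mathfrak{m}$. If $\lambda^p\cdot\chi(x)$ is integral, then $x$ is $\lambda$-integral. Conversely, for a $\lambda$-integral point one has $\lambda^p\psi\equiv (\lambda\delta)^p\bmod \mathfrak{m}$ on an invariant lattice. So the reduction of $\lambda^p\cdot \chi(x)$ is the image under Frobenius of the value of $\chi_0$ at the specialization of $(x,\mu)$. All points of $V_\infty$ and of $(Y_0)_p$ arise in this way. Hence $V_\infty$ is the image of $W_p$ under Frobenius, and Proposition 2.1 applies. \end{proof}

\section{The Jacobian of the spectral curve}
\begin{proposition} $J_0=J$. \end{proposition}
\begin{proof} {\it A complete family of curves}. Consider the normalization of the closure of $V$ in the weighted projective space $\PP(\B'\times \mathbb{A}^1)$. Its boundary divisors lie above the components of $V_\infty$. Take a generic complete intersection curve $S$ in it, of large degree, over an uncountable algebraically closed field $\Omega\supset\F$. The generic point of $S$ maps to the generic point of $V$. On $S$, the only $\Omega$-linear relation between the $\vartheta_{ia}$ is $\sum\vartheta_{ia}=0$. Further $S$ meets the walls and the boundary only in generic points of their components.

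We replace $S$ freely by smooth finite covers and put $K=\Omega(S)$. So we may suppose that $C$, its smooth model, the $Q_{ia}$ and $A:=J/J_0$ are defined over $K$. Let $\mathcal{C}$ be the normalization of $\PP^1\times S$ in $K(C)$. By the reduced fibre theorem \cite{BLR2} we may also suppose that $\mathcal{C}\rightarrow S$ is smooth outside a finite set.

{\it This map is smooth at all points with $\zeta=\zeta_1$}. Indeed, at a point of $S$ outside the walls and the boundary, $F(\zeta_1,y)$ has distinct roots. At a boundary point the same holds after rescaling $y$, by Proposition 3.3. At a wall we use Proposition 3.2. In case (1) the family $F=0$ is itself smooth at these points. In case (2) its normalization is \'etale over $\PP^1\times S$ there. Thus $\zeta_1$ has an open neighbourhood $U\subset \PP^1$ such that $\zeta^{-1}(U)\subset \mathcal{C}$ is smooth over $S$.

\smallskip
\noindent {\it Heights}. Suppose $A\neq 0$. Let $\phi:C\rightarrow A$ be a nonzero multiple of $Q\mapsto [Q-Q_{11}]$, chosen such that all $\phi(Q_{1a})=0$. Its image generates $A$. Let $\mathcal{A}\subset \PP^r\times S$ be the N\'eron model of $A$, which is quasi-projective \cite{BLR1}. Then $\phi$ extends to $\zeta^{-1}(U)\rightarrow \mathcal{A}$.

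The complete curves $\zeta^{-1}(c)$, $c\in U$, form a flat family. So for every $m\in \Z$ the degree of $(m\phi)^*O(1)$ on $\zeta^{-1}(c)$ is independent of $c$. For $c=\zeta_1$ it is $n$ times the degree of the zero section, and this is independent of $m$. Let $Q\in C(\overline{K})$ satisfy $\zeta(Q)\in U(\Omega)$. We conclude that the multiples of $\phi(Q)$ have bounded height. Thus $\phi(Q)$ has N\'eron--Tate height zero.

Let $\tau:(A_0)_{\overline{K}}\rightarrow A_{\overline{K}}$ be the $\overline{K}/\Omega$-trace. Every point of height zero has a nonzero multiple in $\tau(A_0(\Omega))$ (see \cite{Co}). So the map $C\rightarrow A/\tau(A_0)$ sends uncountably many points to torsion points, and therefore it is constant. Hence $\tau$ is an isogeny.

After enlarging $K$, compose $\phi$ with an isogeny $A\rightarrow (A_0)_K$. This gives a nonconstant rational map from $\mathcal{C}$ to $A_0$ which contracts the components of $\zeta^{-1}(c)$ for all $c\in U(\Omega)$. It factors through the curve $C_0$ in the Stein factorization $\mathcal{C}\rightarrow C_0\stackrel{\pi}{\rightarrow}\PP^1$ of $\zeta$. So $C_0$ has positive genus and $q:=\deg \pi>1$.

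\smallskip
\noindent {\it The exponents}. The map $\pi$ is defined over $\Omega$ and is unramified above the $\zeta_i$. The trace of $y$ from $C$ to $(C_0)_K$ lies in $H^0(C_0,\pi^*O(k-2))\otimes_\Omega K$. This space has dimension $\leq q(k-2)+1$. Up to nonzero constants, the values of the trace at the $kq$ points above $\zeta_1,\dots ,\zeta_k$ are sums of the $\vartheta_{ia}$ over $kq$ disjoint nonempty sets of indices. They span an $\Omega$-subspace of $K$ of dimension $kq-1$. Hence $kq-1\leq q(k-2)+1$, which contradicts $q>1$. \end{proof}

\begin{corollary} $\gamma\leq f\leq v$. In particular $d\geq 2\gamma$. \end{corollary}

\section{The reducible locus}
It remains to show that $\gamma=g$. The space $\B_0$ is an open part of a linear system on the Hirzebruch surface $\Sigma_{k-2}$. Its curves have arithmetic genus $g$ and anticanonical degree $kn$. We use the following theorem of Zariski, Harris and Tyomkin (\cite{Har} for $k=3$, \cite{Ty} in general).

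\smallskip
{\it In characteristic zero, the integral curves of geometric genus $\gamma$ form a subset of $\B_0$ of dimension $kn-1+\gamma$. It has one component of this dimension. The closure ${\rm Sev}_\gamma$ of this component contains all irreducible nodal curves of genus $\gamma$.}

\smallskip
The stratification by geometric genus spreads out over $R$. So the same holds for our reduction and for its Frobenius twist. By Corollary 4.2, $\dim V\geq kn-1+\gamma$. Therefore {\it $V$ is an irreducible component of the preimage of ${\rm Sev}_\gamma$ in $\B'$}.

\medskip
\noindent {\it Split curves and split connections}. Put $(n_1,\dots ,n_r)=(1,\dots ,1)$ for $k\geq 4$ and $(n_1,\dots ,n_r)=(2,1,\dots ,1)$ for $k=3$, with $\sum n_j=n$. Since $g>0$ one has $r\geq 2$. A {\it splitting} $I$ is a partition of the indices $(i,a)$ into sets $I_1,\dots ,I_r$, where $I_j$ contains $n_j$ indices for every $i$. Let $H_I\subset H$ be given by the equations $\sum_{I_j}\theta_{ia}=0$.

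For generic $\vartheta\in H_I$ there is a unique spectral curve $C_1\cup\dots\cup C_r$ such that $C_j$ has degree $n_j$ over $\PP^1$ and carries the $\vartheta_{ia}$ with $(i,a)\in I_j$. The $C_j$ are smooth rational curves: they are sections, apart from one conic for $k=3$. The union has $g+r-1$ nodes. The set $C_1\cap C_2$ consists of the zeros of a generic polynomial of degree $k-2$, or it is the intersection of a generic conic and a generic line. So {\it it has at least two points and they are conjugate over the function field of $H_I$}.

For generic $\theta\in H_I$ there is also a unique connection $x_I(\theta)=E_1\oplus\dots\oplus E_r$ such that $E_j$ has degree $0$ and its exponents are those in $I_j$. This is clear for rank one. For rank two and $k=3$ the connection is irreducible, so its bundle is trivial, and the residues are determined up to conjugation by their eigenvalues. One can take the first residue upper triangular and the second lower triangular. Thus $x_I$ is defined over the function field of $H_I$, in characteristic $0$ and in characteristic $p$.

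\begin{lemma} Every point of the fibre of $\mathcal{Z}_p\rightarrow \X_p$ above $x_I$ has residue field $\F(H_I)$. The same holds for the finitely many translates $T_lZ$, $l\in L$, in place of $Z$.
\end{lemma}
\begin{proof} In characteristic zero the fibre is a finite scheme over $\C(H_I)$. For $l\in L'\cap H_I$ the map $T_l$ is a local isomorphism of $\X$ which sends $x_I(\theta)$ to $x_I(\theta+l)$ and lifts to $\mathcal{Z}$. So these $l$ permute the points of the fibre, acting by translation on $\C(H_I)$. By Lemma 1.2 all points are rational. Hence the fibre is, as a set, a union of sections above an open part of $H_I$. This spreads out over $R$. The translates of $Z$ satisfy the same hypotheses as $Z$. \end{proof}

\begin{prf}{Proof of Theorem 1.1} Suppose that $\gamma<g$. The nodes of a split curve can be smoothed independently, since every $C_j$ has positive anticanonical degree. So the branches of ${\rm Sev}_\gamma$ at this curve correspond to the sets $\Gamma$ of $\gamma+r-1$ nodes which connect all the $C_j$. The branch belonging to $\Gamma$ smooths the nodes in $\Gamma$ and keeps the others.

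Since $\gamma<g$, we can choose a $\Gamma$ which contains one point of $C_1\cap C_2$ and omits another. The map from $\B'$ to the space of spectral curves is \'etale above a generic split curve. So for some splitting $I$, this branch defines a point $\sigma\in\widetilde{V}$ above the generic split curve of type $I$. The set $\Gamma$ is not Galois invariant. Hence the residue field of $\sigma$ has separable degree $s$ over $\F(\vartheta)$, with $1<s\leq 2^{g+r-1}<p$. Here $\vartheta$ is generic in $H_I$.

Take a discrete valuation ring $O$ of the function field of $Z_p$ with centre $\sigma$. The connection extends over $O$, by Lemma 1.3. Its special fibre has the split spectral curve. So it has a filtration whose graded pieces $E_j$ have the spectral curves $C_j$. No $\theta_{ia}-\theta_{ib}$ specializes into $\F_p$, and thus all $T_l$ are defined over $O$. Now $T_l$ lowers $\deg E_j$ by $\sum_{I_j}l_{ia}$, and it changes neither $V$ nor $\sigma$. After replacing $Z$ by a translate we may therefore suppose that all $\deg E_j=0$.

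The special fibre is then semistable and defines a point of $\mathcal{Z}_p$ above $\sigma$. Its exponents $\theta$ are generic in $H_I$. Scaling the extension classes specializes this connection to $x_I(\theta)$. The specialization lifts to $\mathcal{Z}_p$, because $\mathcal{Z}_p\rightarrow \X_p$ is finite, and its image in $\widetilde{V}$ is constant. Thus $\sigma$ is the image of a point above $x_I$.

By Lemma 5.1 the residue field of $\sigma$ lies between $\F(\vartheta)$ and $\F(\theta)$. Since $\vartheta_{ia}=\theta_{ia}^p-\theta_{ia}$, this extension is Galois and its degree is a power of $p$. This contradicts $1<s<p$. So $\gamma=g$, and $d=2g$ by Corollary 4.2. \end{prf}

\section{Solutions, and Fuchsian systems with given monodromy}
The {\it discrete Schlesinger system} is the system of equations $x(\theta+l)=T_lx(\theta)$, $l\in L$, for an unknown $x(\theta)\in \M(\theta)$.

\begin{corollary} {\rm (1)} Let $K\supset \C(\theta)$ be a field with automorphisms $\sigma_l$ extending the translations by $l\in L$, for instance the field of meromorphic functions on $H$. Let $x\in \M(K)$ lie above $\theta$ and satisfy $\sigma_lx=T_lx$ for all $l$. Then $x$ generates a field of transcendence degree $2g$ over $\C(\theta)$.\\
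{\rm (2)} Let $\rho(m)\in \mathcal{R}(m)$ depend holomorphically on $m$ in a dense Zariski open subset of the torus $H/L$. Then the points $RH^{-1}(\rho(e^{2\pi i\theta}))\in\M(\theta)$ are Zariski dense in the component of $\M$ which dominates $H$.
\end{corollary}
\begin{proof} (1) The point of the scheme $\M$ underlying $x$ is fixed by all $T_l$. Apply Theorem 1.1 to its closure.

(2) The map $\theta\mapsto RH^{-1}(\rho(e^{2\pi i\theta}))$ is holomorphic on the complement of a proper analytic subset of $H$. This complement is connected, so the Zariski closure of the image is irreducible. It is invariant, since $T_l$ preserves the monodromy. \end{proof}

In particular, for $g>0$ one cannot choose the accessory parameters as rational functions of the exponents in such a way that all contiguity relations hold.

\begin{theorem} Let $M$ be an irreducible differential module of dimension $n$ over $\C(z)$ whose singular points are regular singular and lie in $\{z_1,\dots ,z_k\}$. For all $z_0\in \C$ outside a countable set, the operators
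\[\frac{d}{dz}+\sum_{i=0}^k\frac{A_i}{z-z_i},\qquad \sum_{i=0}^kA_i=0,\]
which represent $M$ are Zariski dense in the affine space of all such operators.
\end{theorem}
\begin{proof} Let $\X^+$ be the stack of the semistable connections with polar divisor $[z_0]+\dots +[z_k]$, where $z_0\in \mathbb{A}^1$ is variable. We add the ordering of the exponents when it is needed. Let $\Sigma\subset\X^+$ be the closure of the set of the connections with generic fibre $M$ and $z_0\neq z_1,\dots ,z_k$. The lattice of shifts for the $k+1$ points is called $L^+$.

\smallskip
\noindent {\it Passing to general exponents}. Any eigenvalue of a residue can be raised or lowered by $1$, by choosing an eigenvector. So the exponents of the points of $\X$ with generic fibre $M$ are dense in $H$. The closure of this set of points contains a connection $x$ with very general exponents $\theta$.

Consider a point of $\X^+$ with $z_0\neq z_1,\dots ,z_k$ which has the same generic fibre as $x$. It is obtained from $x$ by integer shifts at $z_1,\dots ,z_k$ and a change of lattice at $z_0$. The latter is given by integers and a flag in the fibre at $z_0$. The same recipe applies algebraically in a Zariski neighbourhood of $x$. Hence {\it all such points lie in $\Sigma$}.

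\smallskip
\noindent {\it Interpolating the shifts}. Suppose $z_1=0$ and write $z_0=\epsilon$. The connection $x$ has a formal basis $e_1,\dots ,e_n$ at $z=0$ with $\nabla e_a=\theta_{1a}e_a\frac{dz}{z}$. For indeterminates $\nu_1,\dots ,\nu_n$, reglue the formal disc using the basis $e_a'=(1-\epsilon/z)^{\nu_a}e_a$, expanded in powers of $\epsilon$. (These factors are Miwa's shifts \cite{Mi}.) Then
\[\nabla e_a'=\Big(\frac{\theta_{1a}-\nu_a}{z}+\frac{\nu_a}{z-\epsilon}\Big)e_a'\,dz .\]
This defines compatible families modulo all powers of $\epsilon$. By Grothendieck's existence theorem one obtains a point $x^+$ of $\X^+$ over $\C[\nu][[\epsilon]]$.

For $\nu\in \Z^n$ it has the same generic fibre as $x$, so it lies in $\Sigma$. Lift $x^+$ to a smooth atlas. An equation of $\Sigma$ gives a power series in $\epsilon$ whose coefficients are polynomials in $\nu$ vanishing on $\Z^n$. Hence $x^+$ itself lies in $\Sigma$.

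We now work over the field of Puiseux series in $\epsilon$, which is isomorphic to $\C$. Let $X$ be the closure of $x^+$ over this field. It is irreducible. The substitution $\nu_a\mapsto \nu_a+1$ changes $x^+$ into $T_{l(a)}x^+$, where $l(a)\in L^+$ raises $\theta_{0a}$ and lowers $\theta_{1a}$ by $1$. So $X$ is invariant under the $T_{l(a)}$.

The connection $x^+$ is irreducible, and no two of its exponents at the same point differ by an integer. Hence all $T_lX$, $l\in L^+$, are defined, and they lie in $\Sigma$. Let $Z$ be an irreducible component of the closure of their union. Then $Z$ is the closure of a union of some of the $T_lX$. So it is invariant under the $T_{l(a)}$. The finitely many components are permuted transitively by $L^+$, and therefore $Z$ dominates the parameter space. The stabilizer of $Z$ has finite index and satisfies $(*)$ at the point $z_0$. By Theorem 1.1, $\Sigma$ contains the generic point of the space of all operators.

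\smallskip
\noindent {\it Fixing $z_0$}. The map from the space of operators to $\X^+$ is smooth and hence open. So the pairs $(z_0,(A_i))$ which represent $M$ are dense. They form a countable union of constructible sets, defined over a countable algebraically closed field of definition $k_0$ of $M$ and the $z_i$. Thus they are dense in the fibre above any $z_0\notin k_0$. \end{proof}

\begin{observations} The remaining question.\\
{\rm One expects that Theorem 6.2 holds without the point $z_0$. The closure of a B\"acklund orbit may a priori have several components, and these are only invariant under a subgroup $L'$ of finite index. So one needs Theorem 1.1 without the hypothesis $(*)$. We have not proved this. The hypothesis is essential only in Proposition 3.2. There it excludes the possibility that logarithms occur for some residue classes of the integer $\theta_{1a}-\theta_{1b}$ and not for the others. Locally this possibility does occur, namely for a pull-back under $z\mapsto z^m$.}
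\end{observations}

\end{document}
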